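# Inviscid Limits of a Heat-Conducting Gas: Which Solutions of the Full Euler System Come from Smooth Flows?

Claude

*Autonomous unpublished manuscript*

## Preface

In several space dimensions the full Euler system may have infinitely many admissible weak solutions. A common hope is that those produced by convex integration disappear once viscosity and heat conduction are taken into account. We determine which bounded flows are limits of *smooth* solutions of the Navier–Stokes–Fourier system as both transport coefficients tend to zero, if a body force that vanishes in the energy norm is allowed.

For the physical range of adiabatic coefficients the answer is complete. The limits are exactly the flows that satisfy the balances of mass and momentum, conserve the total energy and do not decrease the total entropy. If the entropy flux is required to converge too, the only further constraint is the local entropy inequality.

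Hence every admissible weak solution, however wild, is an inviscid limit. Without convergence of the entropy flux, expansion shocks also occur, and the limit is not unique even for smooth initial data.

## 1 Introduction

### 1.1 The Equations

Let $n\ge2$ and $\mathbb T^n=\mathbb R^n/\mathbb Z^n$. We consider an ideal gas with density $\varrho$, velocity $u$, temperature $\vartheta$ and adiabatic coefficient $\gamma>1$. We write
$$c_v=\tfrac1{\gamma-1},\quad c_p=\gamma c_v,\quad p=\varrho\vartheta,\quad s=c_v\log\vartheta-\log\varrho,\quad m=\varrho u,\quad S=\varrho s .$$
The Navier–Stokes–Fourier system with viscosity $\nu$, heat conductivity $\kappa$ and force $f$ reads
$$\partial_t\varrho+\operatorname{div}m=0,\tag{1.1}$$
$$\partial_tm+\operatorname{div}(m\otimes u)+\nabla p=\nu\operatorname{div}\mathbb S+\varrho f,\tag{1.2}$$
$$c_v\varrho(\partial_t\vartheta+u\cdot\nabla\vartheta)+p\operatorname{div}u=\kappa\Delta\vartheta+\tfrac\nu2|\mathbb S|^2,\tag{1.3}$$
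where $\mathbb S=\nabla u+\nabla u^\top-\frac2n\operatorname{div}u\,\mathbb I$. There is no external heat source. Smooth flows always have $\varrho,\vartheta>0$. For them (1.3) is equivalent to
$$\partial_tS+\operatorname{div}(Su)-\kappa\Delta\log\vartheta=\kappa|\nabla\log\vartheta|^2+\frac{\nu|\mathbb S|^2}{2\vartheta}.\tag{1.4}$$
The energy $E(t)=\int(\frac12\varrho|u|^2+c_vp)\,dx$ satisfies $E'=\int m\cdot f\,dx$. The natural size of the force is therefore
$$\|f\|_\varrho:=\int_0^T\|\sqrt\varrho\,f\|_{L^2(\mathbb T^n)}\,dt .$$
For $\nu=\kappa=0$ and $f=0$ one obtains the full Euler system.

### 1.2 Weak Solutions and Inviscid Limits

Let $\mathcal U$ be the set of triples $U=(\varrho,u,\vartheta)\in L^\infty((0,T_*)\times\mathbb T^n)$ such that $\varrho,\vartheta$ are bounded away from zero and $U(t)$ has an essential limit $U_{\rm init}$ in $L^1$ as $t\to0$. Let $E_0$ be the energy of $U_{\rm init}$. We consider the following conditions.

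* **(M)** Equations (1.1), (1.2) with $\nu=0$, $f=0$ hold in the sense of distributions.
* **(E)** $E(t)=E_0$ for a.e. $t$.
* **(S$_{\rm glob}$)** The function $t\mapsto\int S\,dx$ agrees a.e. with a non-decreasing function.
* **(S$_{\rm loc}$)** $\partial_tS+\operatorname{div}(Su)\ge0$ in the sense of distributions.

An admissible weak solution in the sense of Markfelder [19, Chapter 3] satisfies (M), (E) and (S$_{\rm loc}$). If $\varrho,\vartheta$ are bounded away from zero, it belongs to $\mathcal U$, since strict convexity of $-S$ in the conserved variables makes the initial data attained strongly, see [13, Section 4.5].

**Definition 1.1.** We call $U\in\mathcal U$ an *inviscid limit* if for each $T<T_*$ there are positive numbers $\nu_k,\kappa_k\to0$ and smooth solutions $U_k$ of (1.1)–(1.3) on $[0,T]\times\mathbb T^n$ with $\|f_k\|_{\varrho_k}\to0$, such that
$$\varrho_k,\quad\vartheta_k,\quad m_k,\quad\varrho_k|u_k|^2,\quad p_k,\quad S_k$$
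converge in $L^1((0,T)\times\mathbb T^n)$ to the corresponding quantities of $U$, and at $t=0$ in $L^1(\mathbb T^n)$ to those of $U_{\rm init}$. If in addition $S_ku_k\to Su$ in $L^1((0,T)\times\mathbb T^n)$, we speak of an inviscid limit *with convergent entropy flux*.

### 1.3 Overview on Earlier Results

Non-uniqueness of admissible weak solutions goes back to De Lellis and Székelyhidi [14]. For Riemann data it is due to Chiodaroli, De Lellis and Kreml [11] in the isentropic case, and to Al Baba et al. [1] and Klingenberg et al. [17] for the full system. A systematic account is given in [19]. For dense sets of wild data see [8, 4], and for the entropy production criterion see [12].

In [19] the entropy condition is motivated by the vanishing viscosity limit, which raises the question whether this limit selects more. Under additional assumptions it does in special situations: see Feireisl [15] for smooth solutions and Kang, Vasseur and Wang [16] for a planar contact discontinuity.

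The known negative results concern mainly incompressible fluids. Buckmaster and Vicol [7] approximate Euler flows by Navier–Stokes solutions which are not required to satisfy the energy inequality. Particular forced examples of anomalous dissipation or non-selection are constructed in [6, 2, 9]. As Cheskidov and Peng [9] point out, it has remained open whether convex integration solutions are limits of physical viscous flows. Closest in spirit to this paper is the work of Shnirelman [21], who connects two-dimensional incompressible flows of equal energy and momentum by small forces acting over long times. Here the time interval is fixed and the whole trajectory is prescribed.

We borrow several ideas.

* Subsolutions come from [14].
* Their construction by mollification, with the threshold $\gamma\le1+2/n$, follows Chen, Vasseur and Yu [8].
* Spare energy is stored in a constant isotropic stress, as for instance in [3].
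* Producing a stress on time average by one small moving structure resembles the scheme of Bruè, Colombo and Kumar [5].
* Large oscillations along a linearly degenerate field are studied in [10].

### 1.4 Structure of this Paper

In Section 2 we state the main theorem and reduce it to three propositions. The two thermodynamic ones are proven in Section 3 and the mechanical one in Section 4. Section 5 contains applications and describes what remains open. Standard tools are collected in the appendix.

## 2 The Realization Theorem

### 2.1 Statement of the Theorem

**Theorem 2.1.** *Let $n\ge2$ and $U\in\mathcal U$. Assume that*
$$\gamma\le1+\tfrac2n\qquad\text{or}\qquad\varrho,\vartheta\in C([0,T_*);L^1(\mathbb T^n)).\tag{H}$$

*(a) $U$ is an inviscid limit if and only if (M), (E) and (S$_{\rm glob}$) hold.*

*(b) $U$ is an inviscid limit with convergent entropy flux if and only if (M), (E) and (S$_{\rm loc}$) hold.*

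*If $U$ is smooth on $[0,T_*)\times\mathbb T^n$, one can take $U_k(0)=U_{\rm init}$ for all $k$.*

*Remark.* The first alternative in (H) contains all physical gases. The second one does not restrict the velocity.

### 2.2 Outline and Preliminaries

Let $\kappa>0$. Given smooth $(\varrho,u)$ solving (1.1) and an initial temperature, (1.3) is a linear parabolic equation for $\vartheta$, and (1.2) then defines $f$. Our task is to choose $(\varrho,u)$ so that $f$ is small.

**Definition 2.2.** A *subsolution* is a smooth tuple $(\varrho,u,\vartheta,R,g)$ on $[0,T]\times\mathbb T^n$, with $R$ symmetric positive definite and $g=g(t)\in\mathbb R^n$, that satisfies (1.1) and
$$\partial_tm+\operatorname{div}(m\otimes u+R)+\nabla p=g .$$
Its *total energy* is $\mathcal E(t)=E(t)+\frac12\int\operatorname{tr}R\,dx$. It has *flux defect* $J$ and *production* $\sigma$ if these are smooth and
$$\partial_tS+\operatorname{div}(Su+J)=\sigma .$$
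It is *$\kappa$-conducting* if (1.3) holds with $\nu=0$. Its *initial data* are the values of $(\varrho,u,\vartheta)$ at $t=0$.

We write $\operatorname{dist}(U,\bar U)$ for the distance of the tuples $(\varrho,\vartheta,m,p,S)$ in $L^1((0,T)\times\mathbb T^n)$.

Mollifying $U$ gives a subsolution. We then remove its defects by three mechanisms, each on a finer scale than the one before. First, thin cold layers slide through the gas and carry the entropy flux $J$.

**Proposition 2.3.** *Let $\bar U$ be a subsolution with flux defect $J$ and production $\sigma>0$, and let $\varepsilon>0$. Then there is a sequence of subsolutions $U_\lambda$ with the same initial data, with flux defects $J_\lambda$ and productions $\sigma_\lambda>0$, such that:*

*(a) $J_\lambda\to0$ and $g_\lambda\to\bar g$ uniformly, while $\varrho_\lambda^{\pm1},\vartheta_\lambda^{\pm1},u_\lambda$ are bounded independently of $\lambda$;*

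*(b) $\mathcal E_\lambda\le\bar{\mathcal E}+\varepsilon$, $\operatorname{dist}(U_\lambda,\bar U)\le\varepsilon$ and $\|S_\lambda u_\lambda-\bar S\bar u\|_{L^1}\le2\|J\|_{L^1}+\varepsilon$.*

Second, a weak isothermal density pattern acts as a heat pump. It accounts for a small flux defect and for an arbitrary production.

**Proposition 2.4.** *For all $C,\varepsilon>0$ there exists $\delta>0$ with the following property. Let $\bar U$ be a subsolution with $\bar\varrho^{\pm1},\bar\vartheta^{\pm1},|\bar u|\le C$, production $\sigma>0$ and flux defect $|J|\le\delta$. Then there are $\kappa\in(0,\varepsilon)$ and a $\kappa$-conducting subsolution with the same initial data, such that $\mathcal E\le\bar{\mathcal E}+\varepsilon$ and*
$$|(\varrho,u,\vartheta,g)-(\bar\varrho,\bar u,\bar\vartheta,\bar g)|\le\varepsilon .$$

Third, a very light and very fast packet of gas exerts the stress $R$. Only its initial energy has to be supplied by the force.

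**Proposition 2.5.** *Let $\kappa>0$, let $\bar U$ be a $\kappa$-conducting subsolution, and put*
$$K_0=\max_{t\in[0,T]}\Big(\bar{\mathcal E}(t)-\int_0^t\!\!\int\bar g\cdot\bar u\Big)-\bar E(0).$$
*For each $\varepsilon>0$ there are $\nu\in(0,\varepsilon)$ and a smooth solution of (1.1)–(1.3) with the same initial data, such that*
$$\|\varrho-\bar\varrho\|_\infty+\|\vartheta-\bar\vartheta\|_\infty+\|u-\bar u\|_{L^1}\le\varepsilon,\qquad\|f\|_\varrho\le\sqrt{2K_0}+\|\bar g/\bar\varrho\|_{\bar\varrho}+\varepsilon .$$

### 2.3 Proof of the Theorem

*Necessity.* Since $|(\sqrt{2E_k})'|\le\|\sqrt{\varrho_k}f_k\|_{L^2}$, we have $E_k\to E_0$ uniformly. This gives (E).

By (1.4) the total entropies are non-decreasing, which gives (S$_{\rm glob}$). As they converge at $t=0$ and in $L^1(0,T)$, the right-hand side of (1.4) is bounded in $L^1((0,T')\times\mathbb T^n)$ for each $T'<T$. On this set we obtain $\kappa_k\nabla\log\vartheta_k\to0$ in $L^2$ and
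$$\|\nu_k\mathbb S_k\|_{L^1}\le C\big(\nu_k\|\vartheta_k\|_{L^1}\big)^{1/2}\to0 .$$
Along a subsequence $u_k\to u$ a.e. Since $\varrho_k|u_k|^2$ converges in $L^1$, so does $m_k\otimes u_k$. Hence (M) holds. If the entropy flux converges, (1.4) yields (S$_{\rm loc}$).

*Sufficiency, Step 1: Mollification.* Let $\eta_\delta$ be a non-negative space-time mollifier that averages over times in $(t,t+\delta)$. Put $(\bar\varrho,\bar m,\bar S)=\eta_\delta*(\varrho,m,S)$. This determines $\bar u,\bar\vartheta,\bar p$. The momentum equation holds with $\bar g=0$ and
$$\bar R=\big(\eta_\delta*(m\otimes u)-\bar m\otimes\bar u\big)+r\,\mathbb I,\qquad r=\eta_\delta*p-\bar p .$$
The functions $(m\cdot\xi)^2/\varrho$ and $p=(\varrho\,e^{S/(c_p\varrho)})^\gamma$ are convex in $(\varrho,m,S)$. Thus $r\ge0$ and $\bar R\ge0$. By (E),
$$\bar{\mathcal E}(t)=E_0+\big(\tfrac n2-c_v\big)\int r\,dx .$$
Under the first alternative in (H) the last term is non-positive. Under the second it tends to zero uniformly in $t$.

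In case (b), put $J=\eta_\delta*(Su)-\bar S\bar u$. Then $\sigma\ge0$, and $J\to0$ in $L^1$ as $\delta\to0$. In case (a), put
$$\sigma=\int\partial_t\bar S\,dx\ge0,\qquad J=\nabla\Delta^{-1}\big(\sigma-\partial_t\bar S-\operatorname{div}(\bar S\bar u)\big).$$

Now replace $\bar S$ by $\bar S+\delta t\bar\varrho$. This makes $\sigma$ positive and changes $\bar p$ by $O(\delta)$. Subtract this change from the diagonal of $\bar R$, and add $C\delta\,\mathbb I$ to make $\bar R$ positive definite. We obtain subsolutions such that, as $\delta\to0$,
$$\operatorname{dist}(\bar U,U)\to0,\qquad\bar S\bar u\to Su\text{ in }L^1,\qquad\limsup\max\bar{\mathcal E}\le E_0 .$$
Their initial data converge to $U_{\rm init}$ boundedly and in $L^1$. If $U$ is smooth we omit the convolution, so that the initial data are unchanged.

*Step 2: Removal of the defects.* Apply Proposition 2.3, and let $C$ be the bound in its part (a). For large $\lambda$ we may apply Proposition 2.4 to $U_\lambda$, with a tolerance that is small in terms of $C$. The resulting subsolution has arbitrarily small $g$. Moreover $K_0$ is small, because $\bar E(0)\to E_0$. Finally apply Proposition 2.5.

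Letting all tolerances tend to zero, we obtain smooth solutions $U_k$ with $\nu_k,\kappa_k\to0$, with $\|f_k\|_{\varrho_k}\to0$, and with $\operatorname{dist}(U_k,U)\to0$. In case (b) also $S_ku_k\to Su$ in $L^1$.

*Step 3: Kinetic energy.* As before $E_k\to E_0$ uniformly. Together with (E) and $p_k\to p$ this gives $\iint\varrho_k|u_k|^2\to\iint\varrho|u|^2$. Along a subsequence the non-negative integrands converge a.e., hence in $L^1$. $\square$

## 3 Layers

Propositions 2.3 and 2.4 rest on the same construction, which we describe first.

### 3.1 Layered Subsolutions

Let $\bar U$ be a subsolution with flux defect $J$ and production $\sigma>0$. Let $D_*(z)>0$ be smooth, $1$-periodic and non-constant, with $\langle D_*\rangle=1$. Put
$$A=\langle D_*\log D_*\rangle,\qquad B=\langle D_*(\log D_*-A)^2\rangle,\qquad h=\frac{D_*(\log D_*-A)}B .$$
Then
$$\langle h\rangle=0,\qquad\langle h\log D_*\rangle=\langle|h|\,|\log D_*-A|\rangle=1,\qquad\langle h^2/D_*\rangle=1/B.\tag{3.1}$$
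We also fix a constant $c$, which will be $c_p$ or $1$.

**Time splitting.** Layers can only transport entropy tangentially, so we alternate between two orientations. Write $J=J^1+J^2$ with $J^2=(J\cdot e_1)e_1$, so that $J^i\perp e_i$. Divide $[0,T]$ into short intervals of equal length, labelled alternately by $i=1,2$. On an interval with label $i$, let $\varphi$ be the $\mathbb R/\mathbb Z$-valued solution of
$$\partial_t\varphi+\bar u\cdot\nabla\varphi=0,\qquad\varphi=x_i\text{ at the left endpoint}.$$

Choose smooth functions $\chi(t),\psi(t)\in[0,1]$ that vanish near all endpoints, with $\psi=1$ on $\operatorname{supp}\chi$. Let $\tilde J$ be the orthogonal projection of $2\chi^2J^i$ onto $\nabla\varphi^\perp$, and note that $|\tilde J|\le2|J|$. Let $\tilde\sigma$ be either $\sigma$ or $\chi^2\sigma$, and solve
$$\partial_t\tilde S+\operatorname{div}(\tilde S\bar u+\tilde J)=\tilde\sigma,\qquad\tilde S(0)=\bar S(0).$$

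As the mesh and $\int(1-\chi^2)\,dt$ tend to zero, $\tilde J$ and $\tilde\sigma$ stay bounded in $L^\infty_tC^2_x$ and converge weakly to $J$ and $\sigma$. So $\tilde S$ is uniformly Lipschitz and converges uniformly to $\bar S$. We may therefore assume that $\|\tilde S-\bar S\|_\infty$ is as small as we wish.

**Density and momentum.** Put $D(t,z)=1+\psi(t)(D_*(z)-1)$ and $b=-\tilde J/(c\bar\varrho)$. Define the space-time vector
$$\mathbf m_0(t,x,z)=(\varrho_0,m_0)=(\bar\varrho D,\ \bar\varrho D\bar u+\bar\varrho hb).$$
It has mean $(\bar\varrho,\bar m)$ and is orthogonal to $\nabla_{t,x}\varphi$. Let $\mathbf W$ be the $z$-primitive of $\mathbf m_0-(\bar\varrho,\bar m)$ with zero mean. Put $\zeta=\nabla\varphi/|\nabla\varphi|^2$ and $\mathbf Z=(0,\zeta)$.

Let $d(t,x)$ be a smooth function that vanishes where $\chi$ does. It will describe a slow drift across the layers. Let $\varrho_1$ solve $\partial_t\varrho_1+\operatorname{div}(\varrho_1\bar u+d\zeta)=0$ with $\varrho_1(0)=0$. For large $\lambda\in\mathbb N$ set
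$$\mathbf m=(\varrho,m)=(\bar\varrho,\bar m)+\frac1\lambda\operatorname{Div}\big[(\mathbf W\otimes\mathbf Z-\mathbf Z\otimes\mathbf W)(t,x,\lambda\varphi)\big]+\frac1\lambda(\varrho_1,\ \varrho_1\bar u+d\zeta).$$

This field is smooth on $[0,T]\times\mathbb T^n$ and has the initial values of $\bar U$. It solves (1.1) by antisymmetry. It has the form $\mathbf m_0+\lambda^{-1}\mathbf m_1$ evaluated at $z=\lambda\varphi$, where
$$\mathbf m_1\cdot\nabla_{t,x}\varphi=d+d_1$$
and $d_1(t,x,z)$ does not depend on $d$. Hence, if $v(t,x,z)$ depends smoothly on $1/\lambda$ and has leading term $v_0$, then
$$\operatorname{Div}(v\mathbf m)=\operatorname{Div}_{\rm s}(v_0\mathbf m_0)+\partial_z\big((d+d_1)v_0\big)+O(1/\lambda).\tag{3.2}$$
Here the subscript s indicates that $z$ is frozen.

**Entropy.** Put
$$s_0=\tilde S/\bar\varrho-c\big(\log D-\langle D\log D\rangle\big).$$
Since $D=D_*$ on the support of $b$, (3.1) gives $\langle\varrho_0s_0\rangle=\tilde S$ and $\langle m_0s_0\rangle=\tilde S\bar u+\tilde J$. Thus
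$$\langle\operatorname{Div}_{\rm s}(s_0\mathbf m_0)\rangle=\tilde\sigma.\tag{3.3}$$

**Stress.** Again by (3.1), $\langle m_0\otimes m_0/\varrho_0\rangle=\bar m\otimes\bar u+\bar\varrho\,b\otimes b/B$. Apply (3.2) to the components of $u=m/\varrho$. It shows that
$$e:=\partial_tm+\operatorname{div}\big(m\otimes u+\bar R-\bar\varrho\,b\otimes b/B\big)+\nabla\bar p-\bar g$$
is an oscillation with zero mean, up to $O(1/\lambda)$. By Lemma A.1, $\mathcal Ae$ and $\int e\,dx$ tend to zero uniformly, where $\mathcal A$ is the symmetric antidivergence.

Now let $\vartheta>0$ be any smooth function, and $p=\varrho\vartheta$. Put
$$R=\bar R+(\bar p-p+c_0)\mathbb I-\bar\varrho\,b\otimes b/B-\mathcal Ae,\qquad g=\bar g+\int e\,dx,$$
with the constant $c_0=\|p-\bar p\|_\infty+\|\bar\varrho|b|^2\|_\infty/B+\|\mathcal Ae\|_\infty$. Then $R\ge\bar R$, and $(\varrho,u,\vartheta,R,g)$ is a subsolution. Since $\int\varrho|u|^2\to\int\bar\varrho(|\bar u|^2+|b|^2/B)$ uniformly in $t$,
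$$\mathcal E\le\bar{\mathcal E}+C(n,\gamma)\Big(\|p-\bar p\|_\infty+\frac{\|J\|_\infty^2}{B\min\bar\varrho}\Big)+o(1)\qquad(\lambda\to\infty).\tag{3.4}$$

### 3.2 Proof of Proposition 2.3

Take $c=c_p$, $\tilde\sigma=\sigma$ and $d=0$. For large $M$, consider the step function with mean one that equals $e^M$ on an interval of length $M^{-3/2}e^{-M}$ and is constant elsewhere. Let $D_*\ge\frac12$ be a sufficiently good smooth approximation of it. Then, as $M\to\infty$,
$$\langle|D_*-1|\rangle\to0,\qquad A\to0,\qquad B\to\infty .$$
Consequently $\langle|h|\rangle\le B^{-1/2}$ tends to zero. By convexity $0\le\langle D\log D\rangle\le A$, and so $\langle D|\log D|\rangle\to0$ as well.

Define $\vartheta$ by requiring $s=s_0(t,x,\lambda\varphi)$. As $p=\varrho^\gamma e^{s/c_v}$, the choice $c=c_p$ removes the oscillation from the pressure:
$$p=\bar\varrho^{\,\gamma}e^{\tilde S/(c_v\bar\varrho)}e^{\gamma\langle D\log D\rangle}+O(1/\lambda).$$
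Choose first $M$ large, then $\tilde S$ close to $\bar S$, and then $\lambda$ large. Then $\|p-\bar p\|_\infty$ is small, and (3.4) gives the energy bound.

The smallness of $\langle|D-1|\rangle$, $\langle|h|\rangle$ and $\langle D|\log D|\rangle$ shows that $\operatorname{dist}(U_\lambda,\bar U)$ is small. In $m_0s_0-\bar S\bar u$, the only term that is not small in $L^1$ is $-c\bar\varrho\,h\,(\log D_*-A)\,b$. By (3.1) its modulus has mean $|\tilde J|\le2|J|$. This proves (b).

By (3.2) and (3.3), $e':=\partial_tS+\operatorname{div}(Su)-\sigma$ is an oscillation with zero mean, up to $O(1/\lambda)$. Put
$$J_\lambda=-\nabla\Delta^{-1}e',\qquad\sigma_\lambda=\sigma+\int e'\,dx .$$
By Lemma A.1, $J_\lambda\to0$ uniformly and $\sigma_\lambda>0$ for large $\lambda$. The bounds in (a) hold because the profiles do not depend on $\lambda$. $\square$

### 3.3 Proof of Proposition 2.4

Take $c=1$, $\tilde\sigma=\chi^2\sigma$ and $D_*=1+a\cos2\pi z$. We choose $a$ small in terms of $C$ and $\varepsilon$, and then $\delta$ small in terms of $a$, $C$ and $\varepsilon$. Then $\varrho_0-\bar\varrho$, $m_0/\varrho_0-\bar u$ and the term containing $J$ in (3.4) are uniformly small.

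For $c=1$ it is the temperature that does not oscillate. Indeed
$$\Theta_0:=(s_0+\log\varrho_0)/c_v$$
is independent of $z$, and it is uniformly close to $\log\bar\vartheta$.

Let $\Lambda$ be large and $\kappa=\Lambda/\lambda^2$. Put
$$d=\sqrt\Lambda\,d_0,\qquad d_0=\chi|\nabla\varphi|\sqrt{\sigma/B'},\qquad B'=\big\langle(\log D_*-\langle\log D_*\rangle)^2\big\rangle .$$
We look for an approximate logarithm of the temperature in the form
$$\Theta=\Theta_0+\Lambda^{-1/2}\Theta_1(t,x,\lambda\varphi)+\Lambda^{-1}\Theta_2(t,x,\lambda\varphi).$$
Insert this into (1.4) with $\nu=0$ and use (3.2). Up to terms that are $O(1/\lambda)$ for fixed $\Lambda$, the orders $\Lambda^{1/2}$ and $\Lambda^0$ give
$$|\nabla\varphi|^2\partial_z^2\Theta_1=d_0\partial_zs_0,\tag{3.5}$$
$$|\nabla\varphi|^2\partial_z^2\Theta_2=\operatorname{Div}_{\rm s}(s_0\mathbf m_0)+\partial_z(d_1s_0+c_vd_0\Theta_1)-|\nabla\varphi|^2(\partial_z\Theta_1)^2.\tag{3.6}$$

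Equation (3.5) is solved by $|\nabla\varphi|^2\partial_z\Theta_1=-d_0(\log D_*-\langle\log D_*\rangle)$. By (3.3), the right-hand side of (3.6) then has mean
$$\tilde\sigma-d_0^2B'/|\nabla\varphi|^2=0 .$$
So (3.6) is solvable. We take $\Theta_1,\Theta_2$ with zero mean, so that they vanish near the endpoints of the intervals. We have shown that
$$c_v\varrho(\partial_t\Theta+u\cdot\nabla\Theta)+\varrho\operatorname{div}u-\kappa\Delta\Theta-\kappa|\nabla\Theta|^2=O(\Lambda^{-1/2})+O_\Lambda(1/\lambda)$$
uniformly.

Let $\vartheta$ be the exact solution of (1.3) with $\nu=0$ and $\vartheta(0)=\bar\vartheta(0)$. Then $\log\vartheta$ satisfies the last equation with right-hand side zero. The difference $\log\vartheta-\Theta$ solves a linear parabolic equation without a term of order zero, and it vanishes at $t=0$. By the maximum principle it is $O(\Lambda^{-1/2})+O_\Lambda(1/\lambda)$.

Choose $\Lambda$ and then $\lambda$ large. Then $\kappa<\varepsilon$, and $\vartheta-\bar\vartheta$ and $p-\bar p$ are uniformly small. The stress from Subsection 3.1 and the estimate (3.4) complete the proof. $\square$

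## 4 The Packet

We now prove Proposition 2.5. The packet has mass $V^{-2}$ and speed of order $V\gg1$. It consists of thin sheets that slide through the surrounding gas. The pressure can push these sheets in the normal direction, so the packet can be steered without an external force. It changes its speed only through the work done by the moving gas, and on time average it exerts the prescribed stress.

### 4.1 From Two-Phase Flows to Smooth Flows

Let $(\varrho,u,\vartheta)$ be a smooth solution of (1.1), (1.3) with $\nu=0$ and $\kappa>0$. Let $O\subseteq[0,T]\times\mathbb T^n$ be relatively open. Let $\varphi$ and $v$ be smooth on $O$ with $\nabla\varphi\ne0$. Let $\alpha\le\frac12$ be the square of a function in $C_c^\infty(O)$. We assume
$$\partial_t\varphi+u\cdot\nabla\varphi=0,\qquad v\cdot\nabla\varphi=0,\qquad\partial_t(\varrho\alpha)+\operatorname{div}\big(\varrho\alpha(u+v)\big)=0.\tag{4.1}$$

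Put $w=v/(1-\alpha)$. The two phases have the volume fractions $1-\alpha$ and $\alpha$, and the velocities and accelerations
$$v_0=u-\alpha w,\qquad v_1=u+v=v_0+w,\qquad a_i=\partial_tv_i+v_i\cdot\nabla v_i .$$
Decompose $a_1-a_0=a_\parallel+\pi\nabla\varphi$ with $a_\parallel\perp\nabla\varphi$. Define $f_0$ by
$$\varrho f_0=\partial_tm+\operatorname{div}(m\otimes u+\varrho\alpha\,v\otimes w)+\nabla p.\tag{4.2}$$

**Lemma 4.1.** *For each $\varepsilon>0$ there is a smooth solution $U'$ of (1.1)–(1.3) with $\nu=0$ and the same initial data, such that*
$$\|\varrho'-\varrho\|_\infty+\|\vartheta'-\vartheta\|_\infty\le\varepsilon,\qquad\|u'-u\|_{L^1}\le2\|\alpha w\|_{L^1}+\varepsilon,$$
$$\|f'\|_{\varrho'}\le\|f_0\|_\varrho+\|\sqrt\alpha\,a_\parallel\|_\varrho+\|(\sqrt{\varrho\alpha}\,w)(0)\|_{L^2}+\varepsilon .$$

*Proof.* Both phases satisfy a continuity equation. Adding their momentum balances gives
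$$\alpha a_1+(1-\alpha)a_0+\nabla p/\varrho=f_0.\tag{4.3}$$

*Step 1: The ansatz.* Let $\delta<\frac18$. Mollify the indicator function of $(-\alpha/2,\alpha/2)$ in $z$ with an even kernel supported in $[-\delta,\delta]$, and extend it $1$-periodically. Call the result $G(\alpha,z)$. It is smooth, $0\le G\le1$ and $\langle G\rangle=\alpha$.

Let $H=\int_0^z(G-\alpha)$, which is odd and periodic, and let $\hat H$ be its primitive with zero mean. Let $\psi(t)$ increase from $0$ near $t=0$ to $1$ at a small time $t_0$, and stay equal to $1$ afterwards. With $\zeta=\nabla\varphi/|\nabla\varphi|^2$, put
$$\mathbb M=\psi\varrho H\,(w\otimes\zeta-\zeta\otimes w),\qquad Y=-\psi\frac{\varrho\pi}\vartheta\hat H\zeta .$$
Evaluate these at $z=N\varphi$ and define
$$\varrho^N=\varrho+N^{-2}\operatorname{div}Y,\qquad m^N=m+N^{-1}\operatorname{div}\mathbb M-N^{-2}\partial_tY .$$
Then (1.1) holds exactly, and the initial data are unchanged. Moreover
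$$\varrho^N=\varrho-N^{-1}\psi\varrho\pi H/\vartheta+O(N^{-2}),\qquad u^N=u+\psi(G-\alpha)w+O(N^{-1}).$$

*Step 2: The force.* Let $t\ge t_0$ and $\tilde u=v_0+Gw$. Since $\mathbb M$ is antisymmetric, $\nabla\varphi\cdot\operatorname{div}_{\rm s}\mathbb M=-\operatorname{div}_{\rm s}(\varrho Hw)$. The leading contributions of $Y$ to $\varrho^N\partial_t\varphi+m^N\cdot\nabla\varphi$ cancel. Hence
$$N(\partial_t\varphi+u^N\cdot\nabla\varphi)=b+O(N^{-1}),\qquad b:=-\varrho^{-1}\operatorname{div}_{\rm s}(\varrho Hw).$$
It follows that
$$\partial_tu^N+u^N\cdot\nabla u^N+\nabla(\varrho^N\vartheta)/\varrho^N=F(t,x,N\varphi)+O(N^{-1}),$$
where, with $\mathcal D=\partial_t+\tilde u\cdot\nabla_x+b\,\partial_z$,
$$F=\mathcal Dv_0+G\,\mathcal Dw+(\mathcal DG)w+\nabla p/\varrho-\pi(G-\alpha)\nabla\varphi .$$
Outside the transition zones $|z\mp\alpha/2|\le\delta$ we have $G\in\{0,1\}$ and $\mathcal DG=0$. There (4.3) gives
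$$F=f_0+(G-\alpha)a_\parallel.\tag{4.4}$$

In the transition zones all terms of $F$ except $(\mathcal DG)w$ are bounded independently of $\delta$. To estimate $\mathcal DG$, suppose first that $\alpha>2\delta$. By symmetry we only consider $|z-\alpha/2|\le\delta$. There
$$\partial_\alpha G=-\tfrac12\partial_zG,\qquad H=\tfrac12\alpha(1-\alpha)+O(\delta),\qquad\partial_\alpha H=\tfrac12(1-G-\alpha)+O(\delta).$$
Inserting this, the terms $G\,w\cdot\nabla\alpha$ cancel and we find
$$\mathcal DG=-\tfrac12\partial_zG\,\Big[\partial_t\alpha+u\cdot\nabla\alpha+\varrho^{-1}\operatorname{div}\big(\varrho\alpha(1-\alpha)w\big)+O(\delta)\Big].$$
By (4.1) the bracket is $O(\delta)$. Thus $\mathcal DG=O(1)$.

Now let $\alpha\le2\delta$. As $\alpha$ is a square, $|\nabla_{t,x}\alpha|\le C\sqrt\delta$, and hence $|b|\le C\sqrt\delta$. So $\mathcal DG=O(\delta^{-1/2})$, and it is supported in $|z|\le2\delta$.

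Therefore $\langle|F|^2\rangle$ is bounded independently of $\delta$. By (4.4) it converges pointwise to $|f_0|^2+\alpha(1-\alpha)|a_\parallel|^2$ as $\delta\to0$.

For $t\le t_0$ the same computation gives $F=\psi'(G-\alpha)w+O(1)$, with a constant that is independent of $t_0$. Note that $\int\psi'\,dt=1$ and $\langle(G-\alpha)^2\rangle\le\alpha$.

We choose $\delta$ small, then $t_0$ small, and then $N$ large. Lemma A.1 and dominated convergence give the asserted bound for the force. The bound for $u^N-u$ follows from $\langle|G-\alpha|\rangle\le2\alpha$.

*Step 3: The temperature.* Let $\vartheta^N$ solve (1.3) with the coefficients $(\varrho^N,u^N)$ and $\nu=0$. The densities $\varrho^N$ are uniformly Lipschitz, so $\operatorname{div}u^N$ is bounded by (1.1). Moreover $u^N\rightharpoonup^*u$. By Lemma A.3, $\vartheta^N\to\vartheta$ in $C_tC^1_x$. Replacing $\vartheta$ by $\vartheta^N$ thus changes the force by a uniformly small amount. $\square$

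### 4.2 Tracks

A *track* is a smooth map $\Phi$ from a tube $\{\xi\in\mathbb R^n:|\xi_i|<r_0\text{ for }i\ge2\}$ to $\mathbb T^n$ with
$$\det\nabla\Phi=1,\qquad\Phi_i\cdot\Phi_j=\delta_{ij}\quad(1\le i,j\le n-1).\tag{4.5}$$
Here subscripts denote partial derivatives. Thus each sheet $\{\xi_n=\text{const}\}$ is immersed isometrically. Differentiating (4.5) gives
$$\Phi_{11}\cdot\Phi_j=0\qquad(j\le n-1).\tag{4.6}$$

**Lemma 4.2.** *Let $\omega_1,\dots,\omega_P$ be unit vectors and let $\ell>0$ be small. There are tracks $\Phi^1,\dots,\Phi^P$, called loops, that are $\ell$-periodic in $\xi_1$ and have the following properties.*

*(a) $\Phi^j(0)=0$. On each line parallel to $e_1$, $\Phi^j_1=\pm\omega_j$ holds except on a fraction at most $2\ell$ of the period.*

*(b) Let finitely many pairs $(j_i,y_i)$ with $y_i\in\mathbb T^n$ be given. Then there is a track that runs successively through the loops $y_i+\Phi^{j_i}$, with arbitrarily prescribed numbers of laps. The width $r_0$, the bounds for all derivatives and the lengths of the connecting pieces depend only on $\ell$ and the $\omega_j$.*

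*Proof.* Call a piece of track *straight with state $(Q,k)$* if $\nabla\Phi=Q(\mathbb I+k\otimes e_n)$, where $Q\in SO(n)$ and $k\perp e_n$. Its direction is $Qe_1$.

Let $c\perp e_n$ be a unit vector with $c\cdot e_1>0$. Let $\mathcal O(\Omega)$ be the rotation by the angle $\Omega$ in the plane spanned by $c$ and $e_n$. Let $\Omega(\varsigma)$ be smooth, equal to $0$ for $\varsigma\le0$ and to a constant $\Omega_\infty$ for large $\varsigma$. Write $\xi=ac+\xi_ne_n+\xi^\perp$. For small $|\xi_n|$ define $\varsigma$ by $\varsigma-\xi_n\Omega(\varsigma)=a$, and put
$$\Phi(\xi)=\int_0^\varsigma\mathcal O(\Omega(\varsigma'))c\,d\varsigma'+\xi_n\mathcal O(\Omega(\varsigma))e_n+\xi^\perp .$$
Differentiation gives $\nabla\Phi=\mathcal O(\Omega)(\mathbb I+\Omega\,c\otimes e_n)$, so (4.5) holds.

We call this map a *bend*. After composing it with the shear $\mathbb I+k\otimes e_n$ and a rigid motion, we can append it to any straight piece. It changes the state $(Q,k)$ to $(Q\mathcal O(\Omega_\infty),k+\Omega_\infty c)$. The bend with $-\Omega$ restores the previous state.

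Any direction $\omega\neq e_1$ is reached from the state $(\mathbb I,0)$ by a single bend. Indeed, let $c$ be the normalized projection of $e_1-\omega$ onto $e_n^\perp$. Then $c\cdot e_1>0$, and $e_1-\omega$ lies in the plane of rotation. So a rotation in this plane maps $e_1$ to $\omega$. We fix one such state for each $\omega_j$ and for each coordinate direction.

The loop $\Phi^j$ is a bend with $c=e_1$ and $\ell$-periodic $\Omega$, attached to the state of $\omega_j$. Over one period, $\Omega$ rises from $0$ to $2\pi$ through two identical short half-turns, each followed by a straight stretch of the same length. It then returns to $0$ in the mirrored way. The centre line consists of two closed stadium curves, so the map is periodic. If the half-turns have total length at most $\ell^2$ and $r_0$ is small, (a) holds. Since $\Omega$ returns to $0$, any number of laps can be inserted into a straight piece without changing position or state.

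To pass from one loop to the next, return to $(\mathbb I,0)$, visit the $n$ coordinate directions in turn, and then enter the required state. On the torus, straight stretches of lengths in $[1,2)$ along these $n$ directions reach any prescribed point. Only finitely many bends and states are used, which gives the uniform bounds. $\square$

### 4.3 Proof of Proposition 2.5

*Step 1: Stored energy.* The subsolution satisfies $\bar E'=\int\bar R:\nabla\bar u+\int\bar g\cdot\bar u$. Put
$$K(t)=K_0+\bar E(0)-\bar E(t)+\int_0^t\!\!\int\bar g\cdot\bar u .$$
By the definition of $K_0$ we have $K\ge\frac12\int\operatorname{tr}\bar R$. Adding a non-negative function of time to the diagonal of $\bar R$, we may assume that
$$K=\tfrac12\int\operatorname{tr}\bar R\,dx>0,\qquad K'=-\int\bar R:\nabla\bar u\,dx.\tag{4.7}$$
By Lemma A.2 (a), $\bar R=\sum_jr_j\,\omega_j\otimes\omega_j$ with unit vectors $\omega_j$ and smooth $r_j\ge0$.

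We shall choose, in this order, the loop length $\ell$, the size $L$ of the packet, its itinerary, and its speed $V$.

*Step 2: The stress of a loop.* Fix $\ell$ and the loops of Lemma 4.2. Let $L\ll\ell$ be so small that all tracks of that lemma are embeddings on balls of radius $3L$ centred on the axis. Let $\mu$ be the square of a smooth function supported in the ball $B_L$, with $\int\mu=1$.

For a track $\Phi$ and $q\in\mathbb R$ define the smooth matrix field $\mathbb T[\Phi,q]$ on $\mathbb T^n$ by
$$\mathbb T[\Phi,q]\big(\Phi(qe_1+\eta)\big)=\mu(\eta)\,(\Phi_1\otimes\Phi_1)(qe_1+\eta)\qquad(|\eta|<2L),$$
and by zero elsewhere. Let $\mathbb T_j$ be the mean of $\mathbb T[\Phi^j,q]$ over one period in $q$. It is positive semi-definite and supported in $B_{2\ell}$. Moreover $\int\mathbb T_j=\omega_j\otimes\omega_j+O(\ell)$. Hence $R^\sharp:=\sum_jr_j*\mathbb T_j$ satisfies
$$\|R^\sharp-\bar R\|_{C_tC^1_x}\le C_0\ell,\tag{4.8}$$
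where $C_0$ depends on $\bar U$ only.

*Step 3: The itinerary.* By (4.7), the weights $r_j(t,y)\,dy/(2K(t))$ define probability measures on the set of pairs $(j,y)$. Approximate them as in Lemma A.2 (b) by a piecewise constant map $t\mapsto(j(t),y(t))$. Let $\beta_0$ solve
$$\beta_0'=-\beta_0\,\omega_{j(t)}\cdot\nabla\bar u(t,y(t))\,\omega_{j(t)},\qquad\beta_0(0)=\sqrt{2K_0}.$$
By (4.7), the mean of $-2\omega_j\cdot\nabla\bar u\,\omega_j$ with respect to these measures is $K'/K$. So $\beta_0^2\to2K$ uniformly as the approximation is refined.

Let $\beta$ be a smooth approximation of $\beta_0$ in $W^{1,1}$, with $\beta(0)=\beta_0(0)$ and with $\beta$, $1/\beta$, $|\beta'|\le C_0$. We can thus make
$$\sup_t\Big\|\int_0^t\big(\beta^2\,\mathbb T_{j(t')}(\cdot-y(t'))-R^\sharp\big)\,dt'\Big\|_{C^5}\tag{4.9}$$
as small as we wish.

Let $t_i$ be the switching times of the itinerary. For large $V$ choose a track $\Phi$ that follows the itinerary and changes loops at a bounded distance from $\xi_1=V\int_0^{t_i}\beta$. The position of the packet along the track is defined by
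$$\dot q=V\beta+\Phi_1(qe_1)\cdot\bar u(t,\Phi(qe_1)),\qquad q(0)=0 .$$
Then $q=V\int_0^t\beta+O(1)$. So the packet is in the loop prescribed by the itinerary, except for a set of times of measure $O_*(1/V)$.

From here on, constants in $O(\cdot)$ depend only on $\bar U$ and $\ell$. Constants in $O_*(\cdot)$ may depend on everything except $V$. Differentiating the equation for $q$ gives $\ddot q=O(V)$ and
$$\ddot q-\dot q\,\Phi_{11}\cdot\bar u=V\big(\beta'+\beta\,\Phi_1\cdot\nabla\bar u\,\Phi_1\big)+O(1)\qquad\text{at }\xi=qe_1.\tag{4.10}$$

*Step 4: The background flow.* Put $R_V=\beta^2\,\mathbb T[\Phi,q(t)]$. It is $O_*(1)$ in every $C^k_x$ norm. An integration by parts in time shows that replacing $\mathbb T[\Phi^j,q(t)]$ by its mean changes time integrals by $O_*(1/V)$. Together with (4.9), it follows that
$$\Pi(t)=\int_0^t(t-t')(R_V-R^\sharp)\,dt'$$
and $\partial_t\Pi$ are as small as we wish in $C_tC^5_x$. Define
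$$\varrho=\bar\varrho+\operatorname{div}\operatorname{div}\Pi,\qquad m=\bar m-\operatorname{div}\partial_t\Pi .$$
Then (1.1) holds, and $(\varrho,u)$ is close to $(\bar\varrho,\bar u)$ in $C_tC^3_x$. Also $\partial_tu$ and $\partial_t\nabla u$ are $O_*(1)$.

Let $\vartheta$ solve (1.3) with $\nu=0$ and $\vartheta(0)=\bar\vartheta(0)$. By Lemma A.3 it is close to $\bar\vartheta$ in $C_tC^1_x$. Consequently
$$\partial_tm+\operatorname{div}(m\otimes u+R_V)+\nabla p=\bar g+\operatorname{div}(R^\sharp-\bar R)+e,\tag{4.11}$$
where $\|e\|_\infty$ is as small as we wish.

*Step 5: The fast phase.* The sheets of the packet have to be material surfaces of the background flow. We therefore let each point of the track drift with this flow, in such a way that it is at its nominal position when the packet passes.

Let $X(t;t',x)$ be the flow of $u$ from time $t'$ to time $t$, and let $\tau$ be the inverse function of $q$. Put
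$$\Psi(t,\xi)=X\big(t;\tau(\xi_1),\Phi(\xi)\big),\qquad|\xi-q(t)e_1|<2L .$$
Here $|t-\tau(\xi_1)|=O(L/V)$. To cover the endpoints, we extend $\bar\varrho,\bar u,r_j,\beta$ smoothly and the itinerary constantly to a neighbourhood of $[0,T]$, and define $q$ and $u$ there by the same formulas.

We use $\partial_{t'}X=-\nabla X\,u(t',x)$ together with
$$\nabla X=\mathbb I+O(L/V),\qquad\nabla^2X=O(L/V),\qquad\partial_{t'}\nabla X=-\nabla u+O(L/V),$$
$$\tau'=\big(1+O(L/V)\big)/\dot q(t),\qquad\tau''=O(V^{-2}).$$
With $u$ and $\nabla u$ evaluated at $(t,\Phi(\xi))$, the chain rule gives
$$\begin{aligned}\Psi_j&=\Phi_j-\delta_{1j}\,u/\dot q+O(L/V)+O_*(V^{-2}),\\ \Psi_{11}&=\Phi_{11}-2\nabla u\,\Phi_1/\dot q+O(L/V)+O_*(V^{-2}),\end{aligned}\tag{4.12}$$
and $\Psi(t,\cdot)-\Phi=O_*(1/V)$ in $C^2$. In particular $\Psi(t,\cdot)$ is an embedding for large $V$.

Let $O$ be the set of all points $(t,\Psi(t,\xi))$. At such a point define
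$$\varphi=\xi_n,\qquad v=\dot q\,\Psi_1,\qquad\varrho\alpha=\frac{\mu(\xi-qe_1)}{V^2\det\nabla\Psi}.$$
Since $\partial_t\Psi=u(t,\Psi)$, the curves $t\mapsto\Psi(t,q(t)e_1+\eta)$ are the trajectories of $u+v$, and (4.1) holds.

We have $\int\varrho\alpha\,dx=V^{-2}$ and $\alpha=O_*(V^{-2})$. Thus, as $V\to\infty$,
$$\|\alpha w\|_{L^1}\to0,\qquad\|(\sqrt{\varrho\alpha}\,w)(0)\|_{L^2}\to\sqrt{2K_0},\qquad\varrho\alpha\,v\otimes w-R_V\to0\ \text{ in }C_tC^1_x .$$
The last statement follows from the $C^2$ estimate for $\Psi-\Phi$. By (4.2), (4.8) and (4.11) we conclude that
$$\|f_0\|_\varrho\le\|\bar g/\bar\varrho\|_{\bar\varrho}+C_0\ell+\text{(arbitrarily small)}.\tag{4.13}$$

*Step 6: The tangential acceleration.* Along the trajectories of the fast phase,
$$a_1=\dot q^2\Psi_{11}+\ddot q\,\Psi_1+2\dot q\,\nabla u(t,\Psi)\Psi_1+\partial_t^2\Psi .$$
The last term is $O_*(1)$. By (4.12) the terms containing $\nabla u$ cancel, and
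$$a_1=\dot q^2\Phi_{11}+\ddot q\,\Phi_1+O(LV)+O_*(1).$$
The term of order $V^2$ is normal to the sheets of the track by (4.6). Using (4.5) and (4.12) we obtain, for $j\le n-1$,
$$a_1\cdot\Psi_j=\delta_{1j}\big(\ddot q-\dot q\,\Phi_{11}\cdot u\big)+O(LV)+O_*(1).$$

Next, $a_0=O_*(1)$. Indeed, $\alpha$ and $\nabla\alpha$ are $O_*(V^{-2})$, $\partial_t\alpha=O_*(V^{-1})$, $w$ and $\nabla w$ are $O_*(V)$, and $\partial_tw=O_*(V^2)$.

The vectors $\Psi_1,\dots,\Psi_{n-1}$ form an almost orthonormal basis of $\nabla\varphi^\perp$. Replace $u$ by $\bar u$ and $\xi$ by $qe_1$, and use (4.10). This yields
$$\frac{|a_\parallel|}V\le2\big|\beta'+\beta\,\Phi_1\cdot\nabla\bar u\,\Phi_1\big|_{\xi=qe_1}+O\big(L+\|u-\bar u\|_\infty\big)+O_*(1/V).$$
Except for a set of times of measure $C_0\ell+O_*(1/V)$, the centre of the packet lies within distance $\ell$ of $y(t)$ and has direction $\pm\omega_{j(t)}$. We now use the equation for $\beta_0$ and $\int\varrho\alpha\,dx=V^{-2}$, and find
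$$\|\sqrt\alpha\,a_\parallel\|_\varrho\le C_0\ell+O(L)+\text{(arbitrarily small)}.\tag{4.14}$$

*Step 7: Conclusion.* Choose $\ell$ small, then $L$ small, then the itinerary and $\beta$, and then $V$ large. By (4.13) and (4.14), Lemma 4.1 gives a smooth solution with $\nu=0$ that satisfies all asserted bounds with $\varepsilon/2$ in place of $\varepsilon$.

Finally keep $(\varrho,u)$ and solve (1.3) with a small $\nu>0$. The temperature changes by $O(\nu)$ in $C_tC_x^1$, and the force changes by $O(\nu)$ uniformly. $\square$

## 5 Applications

### 5.1 Wild Solutions

**Corollary 5.1.** *Every admissible weak solution of the full Euler system on $\mathbb T^n$ that stays away from vacuum and from zero temperature and satisfies (H) is an inviscid limit with convergent entropy flux.*

This is immediate from Theorem 2.1 (b). By (1.4), the entropy production of the smooth flows converges in the sense of distributions to that of the given solution. A selection criterion that accepts all such limits therefore rejects none of these solutions.

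*Remark.* The wild solutions of the Riemann problem in [1, 17] and [19, Chapter 6] have piecewise smooth density and pressure. So their periodic versions satisfy (H) for every $\gamma$ covered there.

### 5.2 Expansion Shocks

**Corollary 5.2.** *There is an inviscid limit that satisfies all local conservation laws and violates the entropy inequality.*

*Proof.* Let $U_-$ and $U_+$ be the two states of a stationary normal shock. Put $U=U_-$ for $0<x_1<\frac12$ and $U=U_+$ for $\frac12<x_1<1$. The Rankine–Hugoniot conditions hold at both jumps, and the total entropy is constant in time. By Theorem 2.1 (a), $U$ is an inviscid limit. One of its two jumps is an expansion shock. $\square$

### 5.3 Smooth Initial Data

**Corollary 5.3.** *Let $\varrho_{\rm init}=1+\frac12\cos2\pi x_1$, $u_{\rm init}=0$ and $p_{\rm init}=1$. For small $T$ there are smooth solutions of (1.1)–(1.3) with exactly these initial data and with $\nu_k,\kappa_k,\|f_k\|_{\varrho_k}\to0$, whose limit is smooth and differs from the classical, stationary Euler solution.*

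*Proof.* Let $a(t)=\frac12(1-t^3)$ and
$$\varrho=1+a\cos2\pi x_1,\qquad m=-\frac{a'}{2\pi}\sin(2\pi x_1)\,e_1,\qquad p=c(t)-\frac{a''}{4\pi^2}\cos2\pi x_1-\frac{|m|^2}\varrho .$$
Then (M) holds. We determine $c(t)=1+O(t^4)$ by (E). The derivative of $\int\varrho(c_v\log p-c_p\log\varrho)\,dx$ at $t=0$ equals $3c_v/(16\pi^2)>0$. So (S$_{\rm glob}$) holds for small times, and Theorem 2.1 (a) applies. $\square$

In this example the cold layers of Section 3 form a heat engine with a vanishing amount of working gas.

### 5.4 Further Possible Improvements

Three limitations of Theorem 2.1 should be stated.

1. The force is small in the energy norm, but it is neither zero nor uniformly small. We prove nothing about unforced flows.
2. Our sequences have $\nu_k\ll\kappa_k$. Which limits occur at a fixed Prandtl number is left open.
3. On sets of vanishing mass, the velocity and the density of the approximations become large and their temperature becomes small. In particular the energy flux need not converge. This is why only the total energy appears in the theorem.

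## Appendix: Notation and Lemmas

We write $\langle\cdot\rangle$ for the mean over one period in $z$, and $\operatorname{Div}$ for the divergence in $(t,x)$. The divergence of a matrix is taken row by row. The operator $\Delta^{-1}$ acts on the part of a function with zero mean.

Let $\mathcal A$ be the operator
$$\mathcal Ae=\nabla y+\nabla y^\top-\operatorname{div}y\,\mathbb I,\qquad y=\Delta^{-1}e .$$
Then $\mathcal Ae$ is symmetric and $\operatorname{div}\mathcal Ae=e-\int e\,dx$.

**Lemma A.1.** *Let $F(t,x,z)$ be continuous and $1$-periodic in $z$. Let $\varphi$ be smooth with $\nabla\varphi\ne0$ on the support of $F-\langle F\rangle$. Then $F(t,\cdot,\lambda\varphi)\rightharpoonup^*\langle F\rangle(t,\cdot)$ in $L^\infty$ as $\lambda\to\infty$, uniformly in $t$. If $\langle F\rangle=0$, the images under $\mathcal A$ and $\nabla\Delta^{-1}$ tend to zero uniformly.*

The first statement is the Riemann–Lebesgue lemma. The second follows because both operators are compact from $L^\infty$ to $C^0$.

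**Lemma A.2.** *(a) A smooth positive definite matrix field on $[0,T]\times\mathbb T^n$ is a finite sum $\sum_jr_j\,\omega_j\otimes\omega_j$ with constant unit vectors $\omega_j$ and smooth $r_j\ge0$.*

*(b) Let $\pi_t$ be a weakly continuous family of probability measures on a compact metric space. Then there are piecewise constant maps $y_k$ such that*
$$\int_0^tF(t',y_k(t'))\,dt'\to\int_0^t\!\!\int F(t',y)\,d\pi_{t'}(y)\,dt'$$
*uniformly in $t$, for every continuous $F$ with values in a Banach space.*

Part (a) goes back to Nash [20]. Cover the range of the field by open simplicial cones spanned by matrices $\omega\otimes\omega$ and use a partition of unity. Part (b) is the chattering lemma of control theory. On short intervals, approximate $\pi_t$ by a finite sum of Dirac masses and divide each interval according to their weights.

**Lemma A.3.** *Fix $\kappa>0$. Let $(\varrho_k,u_k)$ and $(\varrho,u)$ be smooth, with $\varrho>0$. Assume that the $\varrho_k$ are uniformly Lipschitz and converge uniformly to $\varrho$. Assume also that $u_k$ and $\operatorname{div}u_k$ are uniformly bounded and that $u_k\rightharpoonup^*u$. Then the solutions of (1.3) with $\nu=0$ and a fixed smooth initial value converge in $C([0,T];C^1(\mathbb T^n))$.*

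Indeed, by the parabolic $L^q$ estimates [18, Chapter IV, Section 9] the solutions are bounded in $W^{2,1}_q$ for all $q<\infty$. Hence they are precompact in $C_tC^1_x$. Every limit solves the limiting equation, whose solution is unique.
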